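\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hs}{\mathcal H}
\newcommand{\BH}{\mathcal B(\mathcal H)}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vnotimes}{\,\overline{\otimes}\,}

\begin{document}

\title[Kadison--Kastler stability for crossed products]{A short proof of Kadison--Kastler stability for crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cameron, Christensen, Sinclair, Smith, White and Wiggins proved that the II$_1$ factors $(L^\infty(X)\rtimes SL_n(\mathbb Z))\vnotimes R$, $n\geq 3$, are strongly Kadison--Kastler stable. We give a short proof of their theorem, with better constants. Their reduction to standard position is replaced by a Cauchy--Schwarz estimate for a single state on the ambient algebra $\BH$. The same estimate shows that, without the tensor factor $R$, a nearby algebra is the image of an isomorphism whose distance from the inclusion is linear in the distance between the algebras.
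\end{abstract}

\maketitle

\section{Introduction}

The distance $d(M,N)$ between von Neumann algebras $M$ and $N$ on a Hilbert space $\Hs$ is the Hausdorff distance between their unit balls. It was introduced by Kadison and Kastler \cite{KK}, whose conjecture, in its strong form, says that when $d(M,N)$ is small some unitary near the identity conjugates $M$ onto $N$. The amenable case was settled in \cite{C1,J,RT,C3}. The first nonamenable II$_1$ factors with this property were found by Cameron, Christensen, Sinclair, Smith, White and Wiggins \cite[Theorem A]{CCSSWW}. Our purpose is to give a short proof of their theorem, in the following form. Throughout, $R$ is the hyperfinite II$_1$ factor.

\begin{introtheorem}\label{TA}
Suppose that $SL_n(\mathbb Z)$, $n\geq 3$, acts freely and ergodically on a standard probability space $(X,\mu)$, preserving $\mu$. Let
\[
M=(L^\infty(X,\mu)\rtimes SL_n(\mathbb Z))\vnotimes R
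\]
be represented normally and unitally on a Hilbert space $\Hs$. If $N$ is a von Neumann algebra on $\Hs$ and $d(M,N)<\gamma\leq 10^{-5}$, then $N=uMu^*$ for a unitary $u\in\BH$ with $\|u-I\|<10^4\gamma$.
\end{introtheorem}

Thus, to achieve $\|u-I\|<\eps$, it suffices that $d(M,N)<\min\{10^{-5},10^{-4}\eps\}$. As in \cite{CCSSWW}, the group enters only through the vanishing of a bounded cohomology group, and we prove the following more general statement. We write $\Z(P)$ for the center of $P$.

\begin{introtheorem}\label{TB}
Let a countable group $\Gamma$ act on a finite amenable von Neumann algebra $P_0$ with separable predual. Assume that the action is trace preserving and properly outer, and that $H^2_b(\Gamma,\Z(P_0)_{sa})=0$. Let $M,N\subseteq\BH$ be von Neumann algebras with $I\in M$ and $d(M,N)<\gamma\leq10^{-5}$.
\begin{enumerate}[\rm (i)]
\item If $M\cong(P_0\rtimes\Gamma)\vnotimes R$, then $N=uMu^*$ for a unitary $u$ with $\|u-I\|<10^4\gamma$.
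\item If $M\cong P_0\rtimes\Gamma$, then there is a $^*$-isomorphism $\theta$ of $M$ onto $N$ with $\|\theta(x)-x\|\leq 10^4\gamma\|x\|$ for $x\in M$.
\end{enumerate}
\end{introtheorem}

Part (i) is \cite[Theorem 6.10]{CCSSWW}, which requires $\gamma<10^{-9}$ and gives the bound $10^9\gamma$. Part (ii) sharpens \cite[Theorem B(3)]{CCSSWW}, where the bound obtained is of order $\gamma^{1/2}$. We do not treat the results of that paper on the weaker forms of stability.

A recent preprint of OpenAI \cite{OAI} proves the strong conjecture for all von Neumann algebras, with no cohomological hypothesis, and so contains the qualitative form of Theorem \ref{TA}. Its argument for finite factors takes the reduction to standard position from \cite[Lemma 4.10]{CCSSWW}, and then corrects a cocycle over an amenable boundary action and applies double ergodicity. Our argument is much less general, but needs none of these steps. We use no result from \cite{CCSSWW} or \cite{OAI}. Beyond standard facts, we quote Christensen's embedding theorem for amenable algebras, Arveson's distance formula, and the vanishing theorem of Burger--Monod and Monod. All three are also inputs to \cite{CCSSWW}.

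The opening moves are those of \cite{CCSSWW}. Write $M=P\rtimes\Gamma$, with $R$ absorbed into the amenable algebra $P$. One moves $P$ into $N$, approximates the canonical unitaries $u_g$ by normalizers of $P$ in $N$, and uses bounded cohomology to correct these to a representation $g\mapsto v_g$ (Section \ref{Norm}). This defines a homomorphism $\theta:\sum u_ga_g\mapsto\sum v_ga_g$ on finite sums. The difficulty is to prove that $\theta$ is onto and that it is close to the inclusion on the whole unit ball. In \cite{CCSSWW} this is done by constructing new representations in which both algebras are in standard position and have a common basic construction, and by splitting a copy of $R$ off $N$.

The new step is in Section \ref{Est}. We extend the trace of $M$ to a state $\varphi$ on $\BH$ that factors through a conditional expectation onto $P$, that is, to a hypertrace for $P$ in the sense of Connes \cite{Co}. Operators implementing different automorphisms $\alpha_g$ of $P$ are $\varphi$-orthogonal, whichever algebra they belong to. So $\theta$ is close to the inclusion in the $2$-norm of $\varphi$, and the Cauchy--Schwarz inequality converts this into an operator norm estimate. This orthogonality is the counterpart of that used, in standard position, in \cite[Lemma 6.7]{CCSSWW}. Conditional expectations on an ambient algebra have also been used to construct close isomorphisms in \cite{C2,Ino}, but there they map onto the algebras being compared.

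Section \ref{McDuff} implements $\theta$ by a unitary, following Christensen's treatment of McDuff factors \cite{C2}, and Section \ref{Main} deduces the theorems. Surjectivity, and even the finiteness of $N$, come out at the end as consequences.

\section{Preliminaries}\label{Prelim}

Suppose that $I\in M$ and $d(M,N)<1$. Then $I\in N$, since otherwise all elements of $N$ would annihilate a common unit vector. We will use three further elementary facts.
\begin{enumerate}[(a)]
\item For a unitary $u$ we have $d(M,uNu^*)\leq d(M,N)+2\|u-I\|$.
\item If $A$ is a closed subspace of a Banach space $B$, and the unit ball of $B$ lies within a fixed distance $t<1$ of $A$, then $A=B$. This is Riesz's lemma.
\item If $\|S-I\|\leq t<1$, then $S|S|^{-1}$ is a unitary within $2t$ of $I$. Indeed, $1-t\leq|S|\leq 1+t$, so $\|S|S|^{-1}-S\|=\|I-|S|\|\leq t$.
\end{enumerate}

The two results we need from perturbation theory are as follows.

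\begin{theorem}[{Christensen \cite[Theorem 4.3]{C3}}]\label{Embed}
Let $P,N\subseteq\BH$ be von Neumann algebras containing $I$, with $P$ amenable. Suppose that $\gamma'<\gamma<1/100$ and that every contraction in $P$ is within $\gamma'$ of an element of $N$. Then there is a unitary $u_0$ with $u_0Pu_0^*\subseteq N$ and $\|u_0-I\|\leq150\gamma$.
\end{theorem}

\begin{theorem}[{Arveson \cite{A}; see \cite[Proposition 2.1]{C2}}]\label{Arv}
Let $B$ be a unital $^*$-algebra of operators on a Hilbert space $\mathcal K$, and let $T\in\mathcal B(\mathcal K)$. The distance from $T$ to $B'$ is half the completely bounded norm of the map $x\mapsto Tx-xT$ on $B$.
\end{theorem}

This is usually stated for von Neumann algebras; by Kaplansky's density theorem the completely bounded norm is the same on $B$ and on $B''$. The distance is attained, by weak compactness.

We now fix notation for Sections \ref{Prelim}--\ref{Est}. Let $P$ be a finite amenable von Neumann algebra with separable predual, and let $\alpha$ be an action of a countable group $\Gamma$ on $P$ preserving a faithful normal tracial state. Let $M=P\rtimes_\alpha\Gamma\subseteq\BH$, with $I\in M$. It has canonical unitaries $u_g$, a trace $\tau$ and a trace preserving expectation $E:M\to P$. The finite sums $\sum u_ga_g$, with $a_g\in P$, form a weakly dense $^*$-subalgebra $\A$, and the coefficients of such a sum are unique. Put
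\[
\X_g=\{T\in\BH: Tp=\alpha_g(p)T\text{ for all }p\in P\}=u_gP'.
\]
Then $\X_g\X_h\subseteq\X_{gh}$ and $\X_g^*=\X_{g^{-1}}$. We assume that $\alpha$ is properly outer, which means (see \cite{Ka}) that
\begin{equation}\label{free}
P\cap\X_g=\{0\},\qquad g\neq e.
\end{equation}
For $P=L^\infty(X,\mu)$ this is freeness of the action. If $x\in P'\cap M$, then its Fourier coefficients $E(xu_g)$ lie in $P\cap\X_g$. Hence $P'\cap M=\Z(P)$.

Amenability of $P$ has two standard consequences \cite{Co}, which in the setting of Theorem \ref{TA} follow directly from hyperfiniteness.
\begin{enumerate}[(P1)]
\item For $T\in\BH$, the weakly closed convex hull of the operators $wTw^*$, with $w$ unitary in $P$, meets $P'$.
\item $E$ extends to a unital completely positive map $\Phi:\BH\to P$. Since $\Phi$ fixes $P$, it is a $P$-bimodule map.
\end{enumerate}

We end with bounded cohomology. A function $\psi:\Gamma^2\to\Z(P)_{sa}$ is a \emph{$2$-cocycle} if
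\begin{equation}\label{cocycle}
\alpha_g(\psi(h,k))-\psi(gh,k)+\psi(g,hk)-\psi(g,h)=0,\qquad g,h,k\in\Gamma.
\end{equation}
The condition $H^2_b(\Gamma,\Z(P)_{sa})=0$ says that every bounded $2$-cocycle has the form
\[
\partial\phi(g,h)=\alpha_g(\phi(h))-\phi(gh)+\phi(g)
\]
for a bounded function $\phi:\Gamma\to\Z(P)_{sa}$. We give these functions the supremum norm.

\begin{theorem}[Burger--Monod, Monod]\label{Monod}
For $n\geq3$ and any ergodic measure preserving action of $\Gamma=SL_n(\mathbb Z)$ on a standard probability space, $H^2_b(\Gamma,L^\infty_{\mathbb R}(X,\mu))=0$.
\end{theorem}

To locate this in the literature, write the module as $\mathbb R\oplus W$, where $W$ consists of the functions of integral zero. We have $H^2_b(\Gamma,\mathbb R)=0$ by \cite{BM}; see also \cite[Theorem 1.4]{MS}. The coefficient module $W$ has no nonzero invariant vectors, and its inclusion in $L^2$ makes it semi-separable. For such modules \cite[Corollary 1.6]{M} gives $H^q_b(\Gamma,W)=0$ whenever $q<2(n-1)$.

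We also need to control the size of $\phi$. The next lemma adapts the familiar proof that a bounded real-valued $1$-cocycle is a coboundary. It takes the place of the Poisson boundary argument of \cite[Proposition 2.22]{CCSSWW}.

\begin{lemma}\label{sup}
If $\psi=\partial\phi_0$ with $\phi_0:\Gamma\to\Z(P)_{sa}$ bounded, then $\psi=\partial\phi$ for some $\phi:\Gamma\to\Z(P)_{sa}$ with $\|\phi\|\leq\|\psi\|$.
\end{lemma}

\begin{proof}
Let $f=\sup_h\phi_0(h)$ in the lattice $\Z(P)_{sa}$. Each $\alpha_g$ preserves suprema, so
\[
\alpha_g(f)+\phi_0(g)=\sup_h\big(\phi_0(gh)+\psi(g,h)\big),
\]
and this lies between $f-\|\psi\|I$ and $f+\|\psi\|I$. Take $\phi(g)=\phi_0(g)+\alpha_g(f)-f$.
\end{proof}

\section{Normalizers and cocycles}\label{Norm}

In this section and the next, $N\subseteq\BH$ is a von Neumann algebra satisfying
\begin{equation}\label{standing}
P\subseteq N,\qquad d(M,N)<\gamma\leq1/200.
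\end{equation}
The two results of this section are streamlined versions of steps in \cite[Theorem 6.1 and Lemma 6.7]{CCSSWW}.

\begin{lemma}\label{avg}
We have $P'\cap N=\Z(P)$. Moreover, for each $g\in\Gamma$ there is a unitary $w_g\in N\cap\X_g$ with $\|w_g-u_g\|\leq2\gamma$.
\end{lemma}

\begin{proof}
Given a contraction $y\in P'\cap N$, choose $x\in M$ with $\|x-y\|\leq\gamma$. For each unitary $w\in P$, the operator $wxw^*$ lies in $M$ and is within $\gamma$ of $y$. By (P1), $y$ is within $\gamma$ of $P'\cap M=\Z(P)$. Since $\Z(P)\subseteq P'\cap N$, fact (b) gives equality.

Now choose $y\in N$ with $\|y-u_g\|\leq\gamma$. For each unitary $w\in P$, the operator $w(u_g^*y)w^*=u_g^*\alpha_g(w)yw^*$ lies in $u_g^*N$ and is within $\gamma$ of $I$. By (P1), there is $c\in P'$ with $u_gc\in N$ and $\|c-I\|\leq\gamma$. As $|c|=|u_gc|\in P'\cap N$, fact (c) shows that $w_g=u_gc|c|^{-1}$ has the required properties.
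\end{proof}

\begin{proposition}\label{rep}
If $H^2_b(\Gamma,\Z(P)_{sa})=0$, then there is a unitary representation $g\mapsto v_g$ of $\Gamma$ with $v_g\in N\cap\X_g$ and $\|v_g-u_g\|\leq12\gamma$ for all $g$.
\end{proposition}

\begin{proof}
By Lemma \ref{avg}, the unitary $\omega(g,h)=w_gw_hw_{gh}^*$ lies in $P'\cap N=\Z(P)$ and is within $6\gamma$ of $I$. So $\omega=e^{i\psi}$ with $\psi:\Gamma^2\to\Z(P)_{sa}$ and $\|\psi\|\leq3\pi\gamma\leq10\gamma$. Computing $w_gw_hw_k$ in two ways gives
\[
\omega(g,h)\,\omega(gh,k)=\alpha_g(\omega(h,k))\,\omega(g,hk).
\]
Hence the left side of \eqref{cocycle} has spectrum in $2\pi\mathbb Z$. Its norm is at most $40\gamma<2\pi$, so it is zero. By hypothesis and Lemma \ref{sup}, $\psi=\partial\phi$ with $\|\phi\|\leq10\gamma$. Set $v_g=e^{-i\phi(g)}w_g\in N\cap\X_g$. Then $\|v_g-u_g\|\leq12\gamma$, and
\[
v_gv_h=e^{-i\phi(g)-i\alpha_g(\phi(h))+i\psi(g,h)}\,w_{gh}=v_{gh}.\qedhere
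\]
\end{proof}

\section{The norm estimate}\label{Est}

Let $v_g$ be as in Proposition \ref{rep}. This representation implements $\alpha$, so
\[
\theta\Big(\sum u_ga_g\Big)=\sum v_ga_g
\]
defines a $^*$-homomorphism $\theta:\A\to N$ that fixes $P$ pointwise. At this stage we do not know that $\theta$ is bounded.

\begin{proposition}\label{key}
For all $x\in\A$ we have $\|\theta(x)-x\|\leq30\gamma\|x\|$.
\end{proposition}

\begin{proof}
Take $\Phi$ from (P2) and put $\varphi=\tau\circ\Phi$. This is a state on $\BH$ extending $\tau$. Write $\|T\|_\varphi=\varphi(T^*T)^{1/2}$, so that on $M$ this is the trace norm $\|\cdot\|_2$. Since $\Phi$ is a $P$-bimodule map, it sends $\X_g$ into $P\cap\X_g$. By \eqref{free},
\begin{equation}\label{kill}
\Phi(\X_g)=\{0\},\qquad g\neq e.
\end{equation}
In particular $\varphi(v_gp)=0$ for $g\neq e$ and $p\in P$. Therefore
\begin{equation}\label{trace}
\varphi(\theta(a))=\tau(a),\qquad \|\theta(a)\|_\varphi=\|a\|_2,\qquad a\in\A.
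\end{equation}

Let $a=\sum u_ga_g\in\A$ and put $D_g=v_g-u_g\in\X_g$. For $g\neq h$ we have $D_h^*D_g\in\X_{h^{-1}g}$, so $\varphi(a_h^*D_h^*D_ga_g)=0$ by \eqref{kill}. Thus
\begin{equation}\label{two}
\|\theta(a)-a\|_\varphi^2=\sum_g\|D_ga_g\|_\varphi^2\leq(12\gamma)^2\sum_g\|a_g\|_2^2=(12\gamma)^2\|a\|_2^2.
\end{equation}

Now fix $x\in\A$ and put $y=\theta(x)\in N$. Choose $z\in M$ with $\|y-z\|\leq\gamma\|y\|$. We estimate $x-z$ by letting it act on $L^2(M)$. For $a,b\in\A$ with $\|a\|_2,\|b\|_2\leq1$, \eqref{trace} gives
\begin{align*}
\tau(b^*(x-z)a)&=\varphi\big(\theta(b)^*y\,\theta(a)\big)-\varphi(b^*za)\\
&=\varphi\big((\theta(b)-b)^*y\,\theta(a)\big)+\varphi\big(b^*y\,(\theta(a)-a)\big)+\varphi\big(b^*(y-z)a\big).
\end{align*}
The Cauchy--Schwarz inequality gives $|\varphi(B^*TA)|\leq\|B\|_\varphi\|T\|\|A\|_\varphi$ for all $A,B,T\in\BH$. By \eqref{trace} and \eqref{two}, the three terms are therefore bounded by $12\gamma\|y\|$, $12\gamma\|y\|$ and $\gamma\|y\|$. As $\A$ is dense in $L^2(M)$, on which $M$ acts faithfully, we obtain $\|x-z\|\leq25\gamma\|y\|$. Hence
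\[
\|x-y\|\leq26\gamma\|y\|\leq26\gamma\big(\|x\|+\|x-y\|\big).
\]
Since $\gamma\leq1/200$, this gives $\|x-y\|\leq30\gamma\|x\|$.
\end{proof}

\section{McDuff factors}\label{McDuff}

The tensor factor $R$ is used only in the next lemma, which is a variant of \cite[Proposition 3.2]{C2}. Let $R_0$ be the algebraic tensor product of countably many copies of $\mathbb M_2$, regarded as a weakly dense subalgebra of $R$.

\begin{lemma}\label{spatial}
Let $M_0\vnotimes R\subseteq\BH$ contain $I$. Let $B$ be the algebra generated by $R_0$ and a unital $^*$-subalgebra of $M_0$. Suppose that $\theta:B\to\BH$ is a $^*$-homomorphism that fixes $R_0$ pointwise, and that $\|\theta(x)-x\|\leq t\|x\|$ for all $x\in B$, where $t<1$. Then there is a unitary $w$ with $\|w-I\|\leq t$ and $\theta(x)=wxw^*$ for all $x\in B$.
\end{lemma}

\begin{proof}
We first show that the same estimate holds for matrices. Let $m=2^k$ and $[x_{ij}]\in\mathbb M_m(B)$. The entries involve only finitely many tensor factors of $R_0$, so there are $m\times m$ matrix units $e_{ij}\in R_0$, with $\sum e_{ii}=I$, that commute with all of them. These matrix units are fixed by $\theta$, so they also commute with the images of the entries. The map $[T_{ij}]\mapsto\sum T_{ij}e_{ij}$ is an injective $^*$-homomorphism, hence an isometry, on the matrices over the commutant of the $e_{ij}$. With $x=\sum x_{ij}e_{ij}\in B$, we get
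\[
\|[\theta(x_{ij})-x_{ij}]\|=\|\theta(x)-x\|\leq t\|x\|=t\|[x_{ij}]\|.
\]

On $\Hs\oplus\Hs$ define
\[
\pi(x)=\begin{pmatrix}x&0\\0&\theta(x)\end{pmatrix},\qquad T=\begin{pmatrix}0&0\\I&0\end{pmatrix}.
\]
The only nonzero entry of $T\pi(x)-\pi(x)T$ is $x-\theta(x)$, and $\pi$ does not decrease matrix norms. So commutation with $T$ has completely bounded norm at most $t$ on $\pi(B)$. By Theorem \ref{Arv}, some element of $\pi(B)'$ is within $t/2$ of $T$. Its lower left entry $S$ satisfies $\|S-I\|\leq t/2$ and $Sx=\theta(x)S$ for $x\in B$. It follows that $S^*S\in B'$, and by fact (c) we may take $w=S|S|^{-1}$.
\end{proof}

\section{Stability of crossed products}\label{Main}

\begin{proof}[Proof of Theorem \ref{TB}]
In case (i), let $P=P_0\vnotimes R$, with $\Gamma$ acting trivially on $R$. In case (ii), let $P=P_0$. In both cases $M=P\rtimes\Gamma$, the algebra $P$ is amenable, and $\Z(P)=\Z(P_0)$. Condition \eqref{free} holds in case (i) as well, because an element of $P\cap\X_g$ commutes with $R$ and so lies in $P_0$.

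Theorem \ref{Embed} gives a unitary $u_0$ with $\|u_0-I\|\leq150\gamma$ and $P\subseteq N_1:=u_0^*Nu_0$. By fact (a),
\[
d(M,N_1)<\gamma_1:=301\gamma\leq1/200.
\]
So \eqref{standing} holds for $N_1$ and $\gamma_1$. Propositions \ref{rep} and \ref{key} give a $^*$-homomorphism $\theta:\A\to N_1$ that fixes $P$ and satisfies $\|\theta(x)-x\|\leq30\gamma_1\|x\|$.

(i). Let $B\subseteq\A$ be the $^*$-algebra generated by $P_0$, $R_0$ and the $u_g$. Lemma \ref{spatial} gives a unitary $w$ with $\|w-I\|\leq30\gamma_1$ and $wBw^*=\theta(B)\subseteq N_1$. Since $B$ is weakly dense in $M$, we have $wMw^*\subseteq N_1$. Also $d(wMw^*,N_1)\leq61\gamma_1<1$, so $wMw^*=N_1$ by fact (b). Then $u=u_0w$ satisfies $uMu^*=N$ and
\[
\|u-I\|\leq150\gamma+30\gamma_1=9180\gamma.
\]

(ii). Let $A$ be the norm closure of $\A$. The inclusion $\A\to M$ and the map $\theta$ extend to normal $^*$-homomorphisms $A^{**}\to M$ and $A^{**}\to N_1$, the first of which is onto. Their difference has norm at most $30\gamma_1<1$, so they annihilate the same projections and have the same kernel. Hence $\theta$ extends to an injective $^*$-homomorphism $M\to N_1$, still within $30\gamma_1$ of the inclusion. Every contraction in $N_1$ is within $31\gamma_1<1$ of its range, so it is onto by fact (b). The map $x\mapsto u_0\theta(x)u_0^*$ is then a $^*$-isomorphism of $M$ onto $N$ within $300\gamma+30\gamma_1<10^4\gamma$ of the inclusion.
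\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
The algebra $M$ is a factor, so its representation on $\Hs$ is faithful. Apply Theorem \ref{TB}(i) with $P_0=L^\infty(X,\mu)$. The action is properly outer because it is free, and the cohomological hypothesis is Theorem \ref{Monod}.
\end{proof}

\end{document}
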